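# The weak closure theorem for infinite measure preserving and nonsingular rank-one transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that every invertible nonsingular transformation commuting with a nonsingular rank-one transformation $T$ is a weak limit of powers of $T$. In particular, King's weak closure theorem holds in infinite measure, which settles an open problem. The same property is established for the relatively finite measure preserving factors of $T$, and the proper ones among these factors are shown to be rigid. The centralizer of $T$ is described in terms of the underlying $(C,F)$-parameters, and a necessary and sufficient condition for its triviality is found.

## 0. Introduction

The starting point of this work is the paper [Ki], where J. King proved two theorems on a probability preserving transformation $T$ of rank one: the centralizer of $T$ is the weak closure of the powers of $T$, and every proper factor of $T$ is rigid. The first statement is known as the weak closure theorem. It holds also for probability preserving rank-one flows [JaRuRy] and fails for $\mathbb Z^2$-actions [DoKw].

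Whether it holds for *infinite* measure preserving rank-one transformations is recorded as an open problem in [Ga–Zh]. The partial results known to us are as follows. The elements of the centralizer preserve the measure [Bo–Wa], and the centralizer is trivial if $T$ is of zero type [RyTh] or partially bounded [Ga–Zh]. We solve the problem and go further in three directions:

- we treat all nonsingular rank-one transformations, including those without an equivalent invariant measure;
- we extend King's theorem on factors to the same generality;
- we compute the centralizer from the cutting-and-stacking parameters.

One step of our proof (Lemma 2.1(i)) resembles an argument in the description of finite factors of nonsingular rank-one actions by A. I. Danilenko and M. I. Vieprik [DaVi, Theorem 2.3]. They regard an equivariant mapping as a coloring of a tower. Since the Radon–Nikodym derivatives between the levels are constant, the conditional distribution of the colors is the same on all levels, up to translation. The same holds for a transformation $S$ commuting with $T$: the color of a point $x$ is the level that contains $Sx$.

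The paper has six sections. In §1 we recall the nonsingular $(C,F)$-construction, the weak topology and the relatively finite measure preserving factors. Throughout, "rank one" means rank one along intervals of $\mathbb Z$. The centralizer $C(T)$ is taken in the group of all invertible nonsingular transformations.

In §2 we study the *offset* of $x$, i.e. the difference between the heights of $Sx$ and $x$ in a tower. If $d$ is a typical offset, then $T^d$ is close to $S$ on the part of the tower that $T^d$ keeps inside the tower. The delicate point is to compare the Radon–Nikodym derivatives of $T^d$ and $S$. We do this by reflecting the tower (Lemma 2.2).

In §3 we show that a typical offset of least absolute value approximates $S$ on the whole space. This yields the main result (see Theorem 3.2 and Corollary 3.3).

**Theorem A.** *If $T$ is a nonsingular rank-one transformation, then $C(T)$ is the weak closure of $\{T^d\mid d\in\mathbb Z\}$. In particular, if $T$ is a rank-one transformation preserving an infinite $\sigma$-finite measure $m$, then for each $S\in C(T)$ there are integers $d_j$ such that*
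$$m(T^{d_j}A\,\triangle\, SA)\to0\qquad\text{whenever } m(A)<\infty .$$

The same argument applies to factors (see Theorem 3.2).

**Theorem B.** *Let $R$ be a relatively finite measure preserving factor of a nonsingular rank-one transformation. Then $C(R)$ is the weak closure of the powers of $R$. If the factor is proper, then $R$ is rigid. In particular, every proper $\sigma$-finite factor of an infinite measure preserving rank-one transformation is rigid.*

Section 4 is devoted to the description of $C(T)$ through the distributions $\kappa_n$ that govern the cutting (see Theorem 4.4).

**Theorem C.** *A nonsingular rank-one transformation $T$ commutes only with its powers if and only if, for some $n$,*
$$\inf_{d\ne0}\ \inf_{m>n}\ \|\delta_d*\kappa_{n+1}*\cdots*\kappa_m-\kappa_{n+1}*\cdots*\kappa_m\|>0 .$$
*In general, each element of $C(T)$ is a product of two coordinatewise translations, taken in two telescopings of the parameters.*

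Examples are given in §5. In §6 we compare our results and methods with earlier work.

## 1. Nonsingular rank-one transformations, weak topology and factors

### 1.1. The $(C,F)$-construction along intervals

We follow [DaVi, §1]. Let $\mathcal T=(C_n,F_{n-1},\kappa_n,\nu_{n-1})_{n=1}^\infty$, where $F_n$ is an interval of $h_n$ integers, $F_0=\{0\}$, $C_n\subset\mathbb Z$ is finite, $\#C_n>1$ and $0\in F_n\cap C_n$. The sets $F_{n-1}+c$, $c\in C_n$, are assumed to be mutually disjoint and contained in $F_n$. Next, $\kappa_n$ is a probability with support $C_n$, $\nu_n$ is a finite measure with support $F_n$, and
$$\nu_n(f+c)=\nu_{n-1}(f)\kappa_n(c)\ \ \text{for } f\in F_{n-1},\ c\in C_n,\qquad \prod_{n>0}\max_{c}\kappa_n(c)=0 .$$

Put $X_n:=F_n\times C_{n+1}\times C_{n+2}\times\cdots$ and embed $X_n$ into $X_{n+1}$ by adding the first two coordinates. On $X:=\bigcup_nX_n$ there is a non-atomic measure $\mu$ whose restriction to $X_n$ is $\nu_n\otimes\kappa_{n+1}\otimes\kappa_{n+2}\otimes\cdots$. The formula
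$$T(f,c_{n+1},\dots):=(f+1,c_{n+1},\dots),\qquad f,\,f+1\in F_n,$$
defines (mod 0) an invertible ergodic nonsingular transformation of $(X,\mu)$ [DaVi, Propositions 1.2 and 1.10, Theorem 1.13].

**Definition 1.1.** A nonsingular transformation is *of rank one* if it is isomorphic to such a $T$ via a nonsingular isomorphism.

This is cutting-and-stacking with one tower at each step, arbitrary spacers and subtowers of possibly different widths [DaVi, §1.6]. If every $\kappa_n$ is uniform, we obtain the usual finite or infinite measure preserving rank-one transformations.

Multiplying $\mu$ by a positive function that is constant on $X_0$ and on each $X_n\setminus X_{n-1}$ changes only the measures $\nu_n$. *We therefore assume from now on that $\mu(X)=1$.*

For $I\subset F_n$, let $[I]_n$ be the set of points of $X_n$ whose first coordinate is in $I$. The sets $[k]_n$, $k\in F_n$, are the *$n$-levels*. We put $B_n:=[0]_n$ and $\beta_n:=\mu(\,\cdot\mid B_n)$. Then
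$$[k]_n=T^kB_n\quad\text{and}\quad \mu\restriction[k]_n=\nu_n(k)\,T^k_*\beta_n\qquad\text{for } k\in F_n. \tag{1-1}$$
Every interval of $h_n$ integers is a translate of $F_n$. Hence
$$\text{the sets } T^dB_n,\ d\in I,\ \text{are disjoint for each interval } I\subset\mathbb Z \text{ with } \#I\le h_n. \tag{1-2}$$

Let $\xi_n$ be the partition of $X$ into the $n$-levels and $X\setminus X_n$, and let $E_n$ be the corresponding conditional expectation. The partitions $\xi_n$ increase and separate the points of $X$. As $\mu$ is non-atomic, $\max_k\nu_n(k)\to0$.

**Lemma 1.2.** *If $u\in L^1(\mu)$ and $\int u\,d\mu=1$, then*
$$\max_I\Big|\int_{[I]_n}(u-1)\,d\mu\Big|\to0\quad\text{as } n\to\infty,$$
*where $I$ runs over the subintervals of $F_n$.*

*Proof.* Take any intervals $I_n\subset F_n$. The set $[I_n]_n\triangle T[I_n]_n$ is covered by one $n$-level and the $T$-image of one $n$-level, so its measure tends to $0$. Hence each weak$^*$ limit point of the indicators of $[I_n]_n$ in $L^\infty(\mu)$ is $T$-invariant. By ergodicity it is constant, and so it annihilates $u-1$. ∎

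### 1.2. The weak topology

Let $(Y,\eta)$ be a standard probability space and let $\operatorname{Aut}(Y,\eta)$ be the group of its invertible nonsingular transformations. For $V\in\operatorname{Aut}(Y,\eta)$, we write $V':=d\eta\circ V/d\eta$. Thus $(VW)'=(V'\circ W)\,W'$.

The *weak topology* is induced by the strong operator topology on the unitary operators $f\mapsto\sqrt{V'}\,f\circ V$ of $L^2(\eta)$. It is a Polish group topology and depends only on the class of $\eta$ (see [DaSi]). The following are equivalent:

- $V_j\to V$ weakly;
- $V_j'\to V'$ in measure, and $\eta(V_j^{-1}A\triangle V^{-1}A)\to0$ for all $A$ from a dense subfamily of the measure algebra;
- $\|(V_j)_*\beta-V_*\beta\|\to0$ for each finite measure $\beta\ll\eta$.

Here and below $\|\cdot\|$ is the total variation norm. To check the equivalence, apply the operators to indicators and use Scheffé's lemma.

The centralizer $C(R)$ of $R\in\operatorname{Aut}(Y,\eta)$ is a closed subgroup. We call $R$ *rigid* if every neighborhood of the identity contains $R^d$ for some $d\ne0$.

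### 1.3. Relatively finite measure preserving factors

Let $\pi:X\to Y$ be a factor mapping, i.e. $\pi T=R\pi$, $\eta=\mu\circ\pi^{-1}$ and $R\in\operatorname{Aut}(Y,\eta)$. The factor is *proper* if $\pi$ is not one-to-one (mod 0).

**Definition 1.3.** The factor is *relatively finite measure preserving* if there is a measurable field of probabilities $m_y$ on the fibers $\pi^{-1}(y)$ such that $T_*m_y=m_{Ry}$ for a.e. $y$ and $\int m_y\,d\eta(y)\sim\mu$.

The identity mapping is an example, with $m_x=\delta_x$. If $T$ preserves a measure $m\sim\mu$ and $m\circ\pi^{-1}$ is $\sigma$-finite, then the conditional measures of $m$ form such a field. We then speak of a *$\sigma$-finite factor*.

Write $\int m_y\,d\eta(y)=u\mu$. Then $u>0$ and $\int u\,d\mu=1$. The Radon–Nikodym derivative of $T^d$ with respect to $u\mu$ equals $(R^d)'\circ\pi$. Hence, by (1-1),
$$(R^d)'(\pi x)=\frac{u(T^dx)}{u(x)}\cdot\frac{\nu_n(k+d)}{\nu_n(k)}\qquad\text{for a.e. } x\in[k]_n \text{ if } k,\,k+d\in F_n. \tag{1-3}$$

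## 2. Offsets of a commuting transformation

In this section we fix a relatively finite measure preserving factor $(Y,\eta,R)$ of $T$ and an element $S\in C(R)$. Theorem A needs only the case $Y=X$, $m_x=\delta_x$, $u=1$.

### 2.1. Distribution of the offsets

Points of $X\times X$ are denoted by $(x,z)$. Consider three probabilities on $X\times X$:
$$\rho:=\int m_y\otimes m_{Sy}\,d\eta(y),\qquad \lambda:=\int\delta_x\otimes m_{S\pi x}\,d\mu(x),\qquad \lambda^*:=\int m_{S^{-1}\pi z}\otimes\delta_z\,d\mu(z).$$
All of them are concentrated on the set $\{\pi z=S\pi x\}$. Put
$$\psi:=\log S'\circ S^{-1}=-\log(S^{-1})'\qquad\text{and}\qquad v:=u\,e^{-\psi\circ\pi}.$$
The definition of $u$ and the change of variable $y\mapsto Sy$ give
$$d\rho(x,z)=u(x)\,d\lambda(x,z)=v(z)\,d\lambda^*(x,z). \tag{2-1}$$
Thus the three measures are equivalent and $\int v\,d\mu=1$. The first marginal of $\lambda$ is $\mu$. Its second marginal is $\chi\mu$ for some $\chi\in L^1(\mu)$.

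For $|d|<h_n$, we let
$$D_n(d):=[F_n\cap(F_n-d)]_n,\qquad w_n(d):=\mu(D_n(d)),\qquad \Omega_n(d):=\bigsqcup_{k\in F_n\cap(F_n-d)}[k]_n\times[k+d]_n .$$
Then $T^dD_n(d)=D_n(-d)$, and the sets $\Omega_n(d)$ partition $X_n\times X_n$. Define the *offset* $\mathbf d_n:X_n\times X_n\to\mathbb Z$ by $\mathbf d_n:=d$ on $\Omega_n(d)$. Unless otherwise indicated, sums over $d$ are taken over $|d|<h_n$. Finally, put
$$a_n(d):=\int m_{S\pi x}(T^dB_n)\,d\beta_n(x),\qquad b_n(d):=\int m_{S^{-1}\pi z}(T^{-d}B_n)\,d\beta_n(z).$$

The first part of the next lemma resembles the coloring argument from [DaVi].

**Lemma 2.1.**

(i) *For all $k,l\in F_n$,*
$$\lambda([k]_n\times[l]_n)=\nu_n(k)\,a_n(l-k)\qquad\text{and}\qquad\lambda^*([k]_n\times[l]_n)=\nu_n(l)\,b_n(l-k).$$

(ii) *The sum of $a_n$ over any interval of $h_n$ integers is at most $1$, and the same holds for $b_n$. Hence $\sum_da_n(d)\le2$ and $\sum_db_n(d)\le2$.*

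*Proof.* Since $S$ commutes with $R$, we have $m_{S\pi T^kx}=T^k_*m_{S\pi x}$. By (1-1),
$$\lambda([k]_n\times[l]_n)=\nu_n(k)\int m_{S\pi T^kx}(T^lB_n)\,d\beta_n(x)=\nu_n(k)\,a_n(l-k).$$
The formula for $\lambda^*$ is obtained in the same way. Part (ii) follows from (1-2). ∎

### 2.2. Reflection of the tower

As $\lambda\sim\lambda^*$, the numbers $a_n(d)$ and $b_n(d)$ vanish simultaneously for $|d|<h_n$. Let $\theta_n(d):=a_n(d)/b_n(d)$, with the convention $0/0=1$.

**Lemma 2.2.** *$\theta_n(\mathbf d_n)\to1$ in measure $\lambda$.*

*Proof.* By Lemma 2.1(i),
$$p_n(d):=\lambda(\Omega_n(d))=a_n(d)w_n(d),\qquad p_n^*(d):=\lambda^*(\Omega_n(d))=b_n(d)w_n(-d).$$
We first show that these two distributions are close. Lemma 2.1(i) also gives
$$\int_{\Omega_n(d)}E_nu(x)\,d\lambda=a_n(d)\int_{D_n(d)}u\,d\mu .$$
It follows from this, (2-1) and Lemma 2.1(ii) that
$$\sum_d|\rho(\Omega_n(d))-p_n(d)|\le\|u-E_nu\|_{L^1(\mu)}+2\max_d\Big|\int_{D_n(d)}(u-1)\,d\mu\Big| .$$
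The right-hand side tends to $0$ by Lemma 1.2. The same argument with $v$ and $\lambda^*$ shows that $\sum_d|\rho(\Omega_n(d))-p_n^*(d)|\to0$. Moreover, $\sum_dp_n(d)=\lambda(X_n\times X_n)\to1$. Thus, for $q_n:=\min(p_n,p_n^*)$,
$$\sum_d\big(p_n(d)-q_n(d)\big)\to0\qquad\text{and}\qquad\sum_dq_n(d)\to1. \tag{2-2}$$

We now interchange $w_n(d)$ and $w_n(-d)$. The reflected set $l-F_n$ is again an interval of $h_n$ integers. Hence Lemma 2.1(ii) yields
$$\sum_da_n(d)w_n(-d)=\sum_{l\in F_n}\nu_n(l)\sum_{d\in l-F_n}a_n(d)\le1,$$
and similarly
$$\sum_db_n(d)w_n(d)=\sum_{k\in F_n}\nu_n(k)\sum_{d\in F_n-k}b_n(d)\le1 .$$
We have $q_n(d)\theta_n(d)\le a_n(d)w_n(-d)$ because $q_n\le p_n^*$, and $q_n(d)\theta_n(d)^{-1}\le b_n(d)w_n(d)$ because $q_n\le p_n$. Therefore
$$\sum_dq_n(d)\big(\theta_n(d)+\theta_n(d)^{-1}-2\big)\le2-2\sum_dq_n(d)\to0 .$$
The function $\theta+\theta^{-1}-2$ is nonnegative and is bounded away from $0$ outside each neighborhood of $1$. Hence, for each $\epsilon>0$, the sum of $q_n(d)$ over the $d$ with $|\theta_n(d)-1|>\epsilon$ tends to $0$. By (2-2), the same is true for $p_n$. ∎

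### 2.3. Approximation by graphs of powers

Define a measure on $X_n\times X_n$ by
$$\lambda_n:=\sum_da_n(d)\int_{D_n(d)}\delta_x\otimes\delta_{T^dx}\,d\mu(x).$$
It is concentrated on the pairs with $z=T^{\mathbf d_n(x,z)}x$. By Lemma 2.1(i), $\lambda_n$ and $\lambda$ give the same mass to each rectangle $[k]_n\times[l]_n$. By (1-1), both marginals of $\lambda_n$ are proportional to $\mu$ on each $n$-level. Hence they are dominated by $\mu$ and $(E_n\chi)\mu$ respectively.

For real functions $\Phi_n,\Psi_n$ on $X_n\times X_n$, we write $\Phi_n\approx\Psi_n$ if $\lambda_n(|\Phi_n-\Psi_n|>\epsilon)\to0$ for each $\epsilon>0$. This relation is transitive and respects sums.

**Lemma 2.3.** *Let $f$ and $g$ be real measurable functions on $X$, and let $\Phi_n$ be constant on each rectangle $[k]_n\times[l]_n$. If $\Phi_n(x,z)\to f(x)+g(z)$ in measure $\lambda$, then $\Phi_n(x,z)\approx f(x)+g(z)$.*

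*Proof.* Choose $\xi_n$-measurable functions $f_n,g_n$ that converge to $f,g$ in measure $\mu$. The marginals of $\lambda$ are absolutely continuous, so $\Phi_n(x,z)-f_n(x)-g_n(z)\to0$ in measure $\lambda$. This difference is constant on the rectangles, and therefore $\Phi_n(x,z)\approx f_n(x)+g_n(z)$.

The sequence $(E_n\chi)_n$ is uniformly integrable. Thus the marginals of $\lambda_n$ are absolutely continuous with respect to $\mu$ uniformly in $n$. It follows that $f_n(x)\approx f(x)$ and $g_n(z)\approx g(z)$. ∎

We now state the main result of the section.

**Proposition 2.4.**

(i) *$\phi(R^{\mathbf d_n}\pi x)\approx\phi(S\pi x)$ for each real measurable function $\phi$ on $Y$.*

(ii) *$\log(R^{\mathbf d_n})'(\pi x)\approx\log S'(\pi x)$.*

*Proof.* (i) We have $\phi(\pi z)-\phi(S\pi x)=0$ at $\lambda$-a.e. point. Apply Lemma 2.3 with $\Phi_n=0$ and recall that $\pi z=R^{\mathbf d_n}\pi x$ at $\lambda_n$-a.e. point.

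(ii) Let $k$ and $l$ denote the first coordinates of $x$ and $z$ in $X_n$. By Lemma 2.1(i), the martingale convergence theorem and (2-1),
$$\frac{\nu_n(l)}{\nu_n(k)}\cdot\frac1{\theta_n(\mathbf d_n)}=\frac{\lambda^*([k]_n\times[l]_n)}{\lambda([k]_n\times[l]_n)}\longrightarrow\frac{d\lambda^*}{d\lambda}(x,z)=\frac{u(x)}{v(z)}\qquad\lambda\text{-a.e.}$$
Lemmas 2.2 and 2.3 now give
$$\log\frac{\nu_n(l)}{\nu_n(k)}\approx\log u(x)-\log v(z).$$
We substitute this into (1-3) and then use (i) with $\phi=\psi$:
$$\log(R^{\mathbf d_n})'(\pi x)\approx\log u(z)-\log v(z)=\psi(\pi z)\approx\psi(S\pi x)=\log S'(\pi x).\qquad∎$$

## 3. The weak closure theorem and rigidity of factors

Proposition 2.4 compares $R^d$ with $S$ only over $D_n(d)$. The following observation lets us pass to the whole space.

**Lemma 3.1.** *If $|e|\le|d|<h_n$, then $\Omega_n(d)\subset(D_n(e)\times X)\cup(X\times D_n(e))$.*

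*Proof.* Let $k,k+d\in F_n$. If $ed\ge0$, then $k+e$ lies between $k$ and $k+d$. Otherwise $k+d+e$ does. As $F_n$ is an interval, $[k]_n\subset D_n(e)$ in the first case and $[k+d]_n\subset D_n(e)$ in the second. ∎

**Theorem 3.2.** *Let $(Y,\eta,R)$ be a relatively finite measure preserving factor of a nonsingular rank-one transformation. Then*

(i) *each $S\in C(R)$ is a weak limit of powers of $R$;*

(ii) *if the factor is proper, $R$ is rigid.*

*Proof.* (i) We use the notation of §2. Fix $\epsilon\in(0,1)$ and a finite family $\mathcal A$ of Borel subsets of $Y$. For $d\in\mathbb Z$, let $Z_d$ be the set of $y\in Y$ such that
$$1_A(R^dy)\ne1_A(Sy)\ \text{ for some } A\in\mathcal A,\qquad\text{or}\qquad\Big|\log\frac{(R^d)'(y)}{S'(y)}\Big|>\epsilon .$$
In view of §1.2, it suffices to find $e\in\mathbb Z$ with $\eta(Z_e)<3\epsilon$. Put
$$W_n(d):=D_n(d)\cap\pi^{-1}(Z_d\cup SZ_d).$$

*Claim A.* $\gamma_n:=\sum_da_n(d)\,\mu(W_n(d))\to0$.

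Indeed, $\gamma_n$ is the $\lambda_n$-measure of the set $\{\pi x\in Z_{\mathbf d_n}\cup SZ_{\mathbf d_n}\}$. Proposition 2.4 gives $\lambda_n(\pi x\in Z_{\mathbf d_n})\to0$ at once. Next, $R^dS=SR^d$ and the chain rule imply that
$$1_A(R^dS^{-1}y)-1_A(y)=1_{SA}(R^dy)-1_{SA}(Sy),$$
$$\log\frac{(R^d)'(S^{-1}y)}{S'(S^{-1}y)}=\log\frac{(R^d)'(y)}{S'(y)}-\big(\psi(R^dy)-\psi(Sy)\big).$$
For $y=\pi x$ and $d=\mathbf d_n$, the right-hand sides are $\approx0$ by Proposition 2.4. Hence $\lambda_n(S^{-1}\pi x\in Z_{\mathbf d_n})\to0$, and Claim A is proved.

Choose $\delta\in(0,\epsilon)$ such that $\mu(W)<\delta$ implies $\lambda(X\times W)<\epsilon$. Call an integer $d$ with $|d|<h_n$ *good* if $\mu(W_n(d))<\delta$, and *bad* otherwise. Then
$$\sum_{d\text{ bad}}\lambda(\Omega_n(d))\le\sum_{d\text{ bad}}a_n(d)\le\frac{\gamma_n}\delta\to0 .$$
Since $\lambda(X_n\times X_n)\to1$, we obtain
$$\lambda\Big(\bigsqcup_{d\text{ good}}\Omega_n(d)\Big)\to1. \tag{3-1}$$

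*Claim B.* If $e$ is good, then $\lambda\big(\{\pi x\in Z_e\}\cap\bigsqcup_{|d|\ge|e|}\Omega_n(d)\big)<2\epsilon$.

Indeed, for $\lambda$-a.e. $(x,z)$ from this set, $\pi x\in Z_e$ and $\pi z=S\pi x\in SZ_e$. By Lemma 3.1, at least one of the points $x,z$ lies in $D_n(e)$, and hence in $W_n(e)$. It remains to note that $\lambda(W_n(e)\times X)<\delta$ and $\lambda(X\times W_n(e))<\epsilon$.

Now take $n$ so large that the measure in (3-1) exceeds $1-\epsilon$. Let $e$ be a good integer *of least absolute value*. Then the union in Claim B contains the union in (3-1). Therefore
$$\eta(Z_e)=\lambda(\pi x\in Z_e)<3\epsilon,$$
as desired.

(ii) We repeat the argument with $S=I$. The function $x\mapsto m_{\pi x}(\{x\})$ is $T$-invariant, so it equals a constant $\alpha$ almost everywhere. If $\alpha=1$, then $m_{\pi x}=\delta_x$ and $\pi$ is one-to-one (mod 0). Hence $\alpha<1$. Let $\Delta$ be the diagonal of $X\times X$. By the definition of $\lambda$,
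$$\lambda(\{\pi x\in Z\}\setminus\Delta)=(1-\alpha)\,\eta(Z)\qquad\text{for each Borel } Z\subset Y. \tag{3-2}$$

Since the partitions $\xi_n$ increase and separate points, $\lambda(\Omega_n(0)\setminus\Delta)\to0$. Let $\epsilon<1-\alpha$. By (3-1), if $n$ is large, the sets $\Omega_n(d)$ with good $d\ne0$ cover the complement of $\Delta$ up to a set of measure less than $\epsilon$. In particular, non-zero good integers exist. Let $e$ be one of least absolute value. Claim B and (3-2) yield
$$(1-\alpha)\,\eta(Z_e)<3\epsilon .$$
As $\alpha$ does not depend on $\epsilon$ or $\mathcal A$, every neighborhood of $I$ contains some $R^e$ with $e\ne0$. ∎

Theorem B is proved. The case $Y=X$, together with part (ii) of the next corollary, gives Theorem A.

For $V\in\operatorname{Aut}(X,\mu)$, let $\widetilde V(x,s):=(Vx,s-\log V'(x))$ be the Maharam extension of $V$. It preserves the measure $\mu\otimes e^sds$ on $X\times\mathbb R$.

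**Corollary 3.3.** *Let $T$ be a nonsingular rank-one transformation.*

(i) *The group $C(T)$ is Abelian. It is uncountable if $T$ is rigid, and it consists of the powers of $T$ otherwise.*

(ii) *If $T$ preserves a $\sigma$-finite measure $m\sim\mu$, then each $S\in C(T)$ preserves $m$, and there are integers $d_j$ with $m(T^{d_j}A\triangle SA)\to0$ whenever $m(A)<\infty$.*

(iii) *For each $S\in C(T)$, every $\widetilde T$-invariant set is $\widetilde S$-invariant (mod 0). In other words, $C(T)$ acts trivially on the space of the associated flow of $T$.*

*Proof.* (i) The closure of a cyclic group is Abelian. If $T$ is not rigid, then its powers form a discrete, hence closed, subgroup. If $T$ is rigid then, $T$ being aperiodic, the Polish group $C(T)$ has no isolated points.

(ii) Let $T^{d_j}\to S$. Computing the weak topology in $L^2(m)$, we get
$$1_{T^{d_j}A}\to\Big(\frac{dm\circ S^{-1}}{dm}\Big)^{1/2}1_{SA}\qquad\text{in } L^2(m).$$
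The limit takes only the values $0$ and $1$. Both assertions follow.

(iii) Let $T^{d_j}\to S$ and let $f:=1_{A\times J}$, where $J$ is a bounded interval. By §1.2, $f\circ\widetilde T^{d_j}\to f\circ\widetilde S$ in measure on each set of finite measure. All these functions have the same $L^2$-norm, so the convergence holds in $L^2$. By density it holds for every $f\in L^2(\mu\otimes e^sds)$. Hence, if $E$ is $\widetilde T$-invariant, then $L^2(E)$ is invariant under composition with $\widetilde S$, and likewise with $\widetilde S^{-1}$. ∎

## 4. Centralizers in terms of the $(C,F)$-parameters

For $n<m$, let $C_{n+1,m}:=C_{n+1}+\cdots+C_m$ and $\kappa_{n+1,m}:=\kappa_{n+1}*\cdots*\kappa_m$. Then
$$\beta_n=\sum_c\kappa_{n+1,m}(c)\,T^c_*\beta_m. \tag{4-1}$$
For $V\in C(T)$, we put $N_n(V):=\|V_*\beta_n-\beta_n\|$. Clearly, $N_n(V^{-1})=N_n(V)$ and $N_n(VW)\le N_n(V)+N_n(W)$. By (4-1), $N_n\le N_{n+1}$.

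**Lemma 4.1.**

(i) *The seminorms $N_n$ define the weak topology on $C(T)$, and $C(T)$ is complete with respect to them.*

(ii) *For all $n\ge0$ and $d\in\mathbb Z$,*
$$N_n(T^d)=\inf_{m>n}\|\delta_d*\kappa_{n+1,m}-\kappa_{n+1,m}\|,$$
*and the norm on the right does not increase with $m$.*

*Proof.* (i) The densities of the measures $T^k_*\beta_n$ span a dense subspace of $L^1(\mu)$, and $V_*$ is an isometry commuting with $T_*$. This gives the first claim. The second holds because every compatible invariant metric on an Abelian Polish group is complete [BeKe, §1.2].

(ii) Convolution with a probability does not increase the norm, which gives the monotonicity. Let $\sigma_m:=\delta_d*\kappa_{n+1,m}-\kappa_{n+1,m}$. By (4-1),
$$T^d_*\beta_n-\beta_n=\sum_k\sigma_m(k)\,T^k_*\beta_m .$$
The probabilities $T^k_*\beta_m$, $k\in F_m$, are mutually singular. Hence
$$0\le\|\sigma_m\|-N_n(T^d)\le2\,\kappa_{n+1,m}(\{c\mid c+d\notin F_m\})\le2|d|\prod_{j=n+1}^m\max_c\kappa_j(c).$$
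The last expression tends to $0$ as $m\to\infty$. ∎

Let $0=l_0<l_1<\cdots$. The corresponding *telescoping* of $\mathcal T$ [DaVi, §1.4] keeps only the towers with numbers $l_j$. Its cutting parameters are $\widetilde C_j:=C_{l_{j-1}+1,l_j}$ and $\widetilde\kappa_j:=\kappa_{l_{j-1}+1,l_j}$. We identify $X_{l_j}$ with $F_{l_j}\times\widetilde C_{j+1}\times\widetilde C_{j+2}\times\cdots$. The following definition is modeled on [DaVi, Definition 2.1].

**Definition 4.2.** A sequence of integers $(s_j)_{j=1}^\infty$ is *compatible* with the telescoping if
$$\sum_{j=1}^\infty\|\delta_{s_j}*\widetilde\kappa_j-\widetilde\kappa_j\|<\infty .$$

**Proposition 4.3.** *Let $(s_j)_{j=1}^\infty$ be compatible with a telescoping and let $t_j:=s_1+\cdots+s_j$. Then $T^{t_j}$ converges weakly to some $S\in C(T)$. For a.e. $x$ and all sufficiently large $j$, if $x=(f,c_{j+1},c_{j+2},\dots)\in X_{l_j}$, then*
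$$Sx=T^{f+t_j}(0,\,c_{j+1}+s_{j+1},\,c_{j+2}+s_{j+2},\dots). \tag{4-2}$$

We call such an $S$ a *coordinatewise translation*.

*Proof.* Let $\epsilon_j$ be the $j$-th term of the series in Definition 4.2. By Lemma 4.1(ii),
$$N_n(T^{s_j})\le N_{l_{j-1}}(T^{s_j})\le\epsilon_j\qquad\text{whenever } l_{j-1}\ge n .$$
Thus $(T^{t_j})_j$ is a Cauchy sequence, and it has a limit $S\in C(T)$.

Let $G_j$ be the set of points $(0,c_{j+1},\dots)\in B_{l_j}$ such that $c_i+s_i\in\widetilde C_i$ for all $i>j$. On $G_j$, the transformation $T^{t_i-t_j}$ adds $s_{j+1},\dots,s_i$ to the corresponding coordinates and does not change the others. On the other hand, $1_A\circ T^{t_i-t_j}\to1_A\circ ST^{-t_j}$ in measure as $i\to\infty$, for each level $A$ of each tower. Since the levels separate points, $ST^{-t_j}$ adds $s_i$ to $c_i$ for every $i>j$ almost everywhere on $G_j$. Hence (4-2) holds almost everywhere on $T^fG_j$ for each $f\in F_{l_j}$.

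Finally, $\widetilde\kappa_i(\{c\mid c+s_i\notin\widetilde C_i\})\le\epsilon_i$. By the Borel–Cantelli lemma, a.e. $x$ belongs to $\bigsqcup_{f\in F_{l_j}}T^fG_j$ for all large $j$. ∎

**Theorem 4.4.**

(i) *$C(T)=\{T^d\mid d\in\mathbb Z\}$ if and only if there are $n\ge0$ and $\epsilon>0$ such that $\|\delta_d*\kappa_{n+1,m}-\kappa_{n+1,m}\|\ge\epsilon$ for all $d\ne0$ and $m>n$.*

(ii) *Each $S\in C(T)$ is a product of two coordinatewise translations.*

*Proof.* (i) By Lemma 4.1, the condition says exactly that $T$ is not rigid. Apply Corollary 3.3(i).

(ii) We choose integers $0<n_1<n_2<\cdots$ and $k_1,k_2,\dots$ in the order $n_1,k_1,n_2,k_2,\dots$. Let $n_1:=1$ and $n_2:=2$. Given $n_j$, Theorem A provides $k_j$ with $N_{n_j}(ST^{-k_j})<2^{-j}$. For $d_j:=k_{j+1}-k_j$, we then have
$$N_{n_j}(T^{d_j})\le N_{n_j}(ST^{-k_j})+N_{n_{j+1}}(ST^{-k_{j+1}})<2^{1-j}.$$
By Lemma 4.1(ii), we can choose $n_{j+2}>n_{j+1}$ so that
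$$\|\delta_{d_j}*\kappa_{n_j+1,n_{j+2}}-\kappa_{n_j+1,n_{j+2}}\|<2^{1-j}.$$

Thus $(k_1,d_1,d_3,\dots)$ is compatible with the telescoping along $(0,n_1,n_3,\dots)$, and $(0,d_2,d_4,\dots)$ is compatible with the telescoping along $(0,n_2,n_4,\dots)$. The product of the two corresponding translations is
$$\lim_{j\to\infty}T^{k_1+d_1+\cdots+d_{2j}}=\lim_{j\to\infty}T^{k_{2j+1}}=S.\qquad∎$$

## 5. Examples

The first example shows that, for powers of a rank-one transformation, convergence on sets does not imply weak convergence. Thus Proposition 2.4(ii) needs an argument of its own.

**Example 5.1.** Fix $\tau\in(0,1]$. Let $h_0:=1$ and
$$h_n:=2(n+1)h_{n-1},\qquad F_n:=\{0,\dots,h_n-1\},\qquad C_n:=\{2ih_{n-1}\mid 0\le i\le n\}.$$
Let $\kappa_n(2ih_{n-1})$ be proportional to $\tau^i$.

Suppose first that $\tau<1$. On the set $X_{n-1}\cap\{c_n\ne\max C_n\}$, whose measure tends to $1$, the transformation $T^{2h_{n-1}}$ changes only the coordinate $c_n$, and its derivative equals $\tau$. Approximating a Borel set $A$ by unions of levels, we obtain $\mu(T^{-2h_{n-1}}A\triangle A)\to0$.

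Nevertheless, $C(T)$ is trivial. Given $d>0$, choose $n$ with $h_{n-1}\le d<h_n$ and let $m>n$. Suppose that $c=\sum_ic_i$ and $c+d=\sum_i\bar c_i$ both belong to $C_{1,m}$. Distinct elements of $C_{n+1,m}$ differ by at least $2h_n$, and $C_{1,n}\subset F_n$. Hence $c_i=\bar c_i$ for $i>n$. It follows that $\bar c_n-c_n\ge d-(h_{n-1}-1)>0$, so $\bar c_n\ne0$.

Thus $\delta_d*\kappa_{1,m}$ vanishes on the set of elements of $C_{1,m}$ whose $n$-th summand is $0$. This set has $\kappa_{1,m}$-measure $\kappa_n(0)\ge1-\tau$. Consequently $N_0(T^{\pm d})\ge1-\tau$, and Theorem 4.4(i) applies.

If $\tau=1$, then $T$ preserves an infinite measure equivalent to $\mu$, and $N_{n-1}(T^{2h_{n-1}})\le2/(n+1)$. In this case $T$ is rigid and $C(T)$ is uncountable.

**Example 5.2.** Let $r_n\ge2$, $h_n:=r_1\cdots r_n$, $F_n:=\{0,\dots,h_n-1\}$ and $C_n:=h_{n-1}\cdot\{0,\dots,r_n-1\}$. Then $X$ is the compact group $\varprojlim\mathbb Z/h_n\mathbb Z$, and $T$ is the addition of $1$. The measure $\mu$ can be any non-atomic product measure with non-degenerate factors [DaVi, Example 3.3].

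If $\omega\in X$ and $\delta_\omega*\mu\sim\mu$, then the rotation by $\omega$ belongs to $C(T)$. By Theorem A, there are integers $d_j$ such that
$$d_j\to\omega\ \text{ in } X\qquad\text{and}\qquad\|\delta_{d_j}*\mu-\delta_\omega*\mu\|\to0 .$$

## 6. Comments on earlier work

1. **The probability preserving case.** Here Theorems A and B are due to King [Ki]. V. V. Ryzhikov found a proof by joinings, which is adapted to flows in [JaRuRy] (see also [Ry]). The decomposition of a joining along the diagonals of a tower comes from that proof. Our choice of the least good offset is a variant of its extremal choice of a diagonal. In our argument no set is measured by the number of its levels, so the levels may have arbitrary masses. The reflection estimate of Lemma 2.2 is not needed in the probability preserving case, where $a_n=b_n$.

2. **Nonsingular joinings.** The measures $\lambda$ and $\lambda^*$ have equivariant conditional measures over one of the coordinates. The use of such joinings in the nonsingular theory goes back to the rational joinings of D. Rudolph and C. E. Silva [RuSi], who constructed particular nonsingular transformations with trivial centralizer.

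3. **Trivial centralizers in infinite measure.** The results of [RyTh] and [Ga–Zh] concern special classes of non-rigid rank-one transformations. By Corollary 3.3(i), non-rigidity alone is necessary and sufficient for the centralizer to be trivial. Theorems A and C also determine the centralizer in the rigid case.

4. **Preservation of the measure.** The first assertion of Corollary 3.3(ii) was proved in [Bo–Wa]; we did not use it. Corollary 3.3(iii) extends it to transformations without an equivalent invariant measure.

5. **The role of intervals.** The shape of $F_n$ enters in Lemma 1.2, in (1-2) and in Lemma 3.1. The last of these is false for rectangles in $\mathbb Z^2$. By [DoKw], Theorem A does not extend to the rank-one actions of general groups considered in [DaVi].
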